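\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{exs}[thm]{Examples}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\cA}{\mathcal A}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[Cohen-Macaulay actions and their orbit spaces]{The Cohen-Macaulay property of a torus action is determined by its orbit space}
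\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Cohen-Macaulay torus actions on manifolds, and in particular the equivariantly formal ones, by the vanishing of certain restriction maps in the cohomology of the faces of the orbit space. No assumption is made on dimension, orientability, connectedness of isotropy groups or local structure, and the action need only be continuous. The same maps determine the depth and the syzygy order of equivariant cohomology, and for smooth actions we obtain a Hochster formula for its local cohomology. Up to complexity two, and no further, the criterion reduces to exactness of the basic Atiyah-Bredon sequences in low degrees. We also characterize equivariant formality over the integers for arbitrary smooth torus actions on compact manifolds.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The equivariant cohomology of an action of an $r$-dimensional torus $T$ on a compact manifold $M$ is most accessible when the Atiyah-Bredon sequence \cite{Bredon} is exact, since it can then be read off from the orbits of the two lowest dimensions. Goertsches and T\"oben \cite{GT} showed that this happens precisely if $H^*_T(M)$ is a Cohen-Macaulay module over $R=H^*(BT;\RR)$, and called such actions \emph{Cohen-Macaulay}. In the presence of fixed points these are the equivariantly formal actions. They then proved that an effective action on an orientable $M$ is Cohen-Macaulay if all open faces of the orbit space are acyclic. This condition forces $\dim M=2r-b$, where $b$ is the smallest dimension of an orbit, and so says nothing about actions of positive complexity.

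This paper answers the following question: {\it Does the orbit space of an arbitrary torus action decide whether the action is Cohen-Macaulay, and if so, how?}

Answers are known for special classes. For $\dim M=2r$ they are due to Bredon \cite{Bredon}, Masuda and Panov \cite{MP} and Goertsches and T\"oben. Ayzenberg and Masuda \cite{AM} treat actions of complexity one with isolated fixed points, connected isotropy groups and weights in general position; see Wardenski \cite{W} for an integral version that admits some disconnected isotropy groups. The most general result we know of is Franz's quotient criterion \cite{Franz}, which determines the syzygy order of $H^*_T(M)$ for locally standard actions. He reduces actions with fixed points and connected isotropy groups to this case by blowing up, so that the criterion then refers to the orbit space of another manifold, built from the smooth action.

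Let $Q=M/T$, and let $Q_i$ be the set of orbits of dimension at most $i$. A \emph{face} $F$ of rank $j$ is the closure of a component of $Q_j\setminus Q_{j-1}$, and $\partial F=F\cap Q_{j-1}$. Consider the restriction maps
\[
\rho^F_i:H^*(F\setminus Q_{i-1},\partial F\setminus Q_{i-1})\to H^*(F\setminus Q_i,\partial F\setminus Q_i).
\]
Our main result is (Theorem \ref{thm:main})
\begin{thm*}
A torus action on a compact manifold is Cohen-Macaulay if and only if $\rho^F_i=0$ for all faces $F$ and all $i\geq b$. More generally, $\depth H^*_T(M)\geq r-m$ if and only if $\rho^F_i=0$ for all $F$ and all $i\geq m$.
\end{thm*}
The same maps give the syzygy order. The theorem also holds for noncompact manifolds of finite type, for continuous actions (Theorem \ref{thm:continuous}) and for actions of $p$-tori (Theorem \ref{thm:ptori}). For smooth actions we refine it to a formula for local cohomology, with the following consequence (Theorem \ref{thm:hochster}, Corollary \ref{cor:invariance}):
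\begin{thm*}
If the orbit spaces of two effective torus actions on connected compact manifolds are homeomorphic by a map that matches up the faces, then the local cohomology modules of their equivariant cohomologies have the same Hilbert series.
\end{thm*}

Goertsches and T\"oben also considered the Atiyah-Bredon sequence in basic cohomology. They remarked that they could not derive their theorem from it, and that it need not be exact for a Cohen-Macaulay action \cite[Remark 10.12]{GT}. In Section \ref{sec:basic} we determine how much it detects (Theorem \ref{thm:basic}):
\begin{thm*}
Let $e\in\{-1,0,1\}$, and let $T$ act effectively on a connected orientable compact manifold of dimension at most $2r-b+2e+2$. The action is Cohen-Macaulay if and only if the basic Atiyah-Bredon sequence of each face is exact in degrees $\leq e$. The dimension bound is sharp.
\end{thm*}
The case $e=-1$ is their theorem together with its converse. The cases $e=0$ and $e=1$ cover all actions of complexity one and two. In Section \ref{sec:integer} we pass to integer coefficients and give an explicit criterion that shows (Theorem \ref{thm:integer})
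\begin{thm*}
For a smooth action on a compact manifold, the orbit space, labelled by the isotropy groups, determines whether $H^*_T(M;\ZZ)$ is free over $H^*(BT;\ZZ)$.
\end{thm*}
Examples show that the faces cannot be inspected one at a time, and that the main theorem fails for singular spaces and for nonabelian groups.

The proof combines two known filtrations. The filtration of $M$ by the open sets of orbits of dimension $\geq i$ goes back to Duflot \cite{Duflot}; its use for local cohomology is due to Symonds \cite{Symonds} and Cameron \cite{Cameron}. The filtration by the closed sets of orbits of dimension $\leq j$ gives short exact sequences in equivariant homology, as Allday, Franz and Puppe discovered \cite{AFP1,AFP2}. Our observation is that applying the second filtration to the terms of the first leaves only the cohomology of subsets of $Q$, and that for reasons of Krull dimension nothing is lost in passing to the graded pieces. This replaces Franz's decomposition of the Atiyah-Bredon complex, which needs a locally standard action.

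\section{Preliminaries}

We write $T=(S^1)^r$, $R=H^*(BT)$, and $\mfm\subset R$ for the ideal of elements of positive degree. Cohomology is singular with real coefficients unless stated otherwise. Modules are graded, $A[k]^d=A^{d-k}$, and the Krull dimension of the zero module is $-\infty$. Numbered statements of \cite{GT} refer to the arXiv version.

A \emph{$T$-manifold} is a smooth manifold $M$ without boundary, with a smooth $T$-action, that has finite-dimensional cohomology and finitely many isotropy groups. For compact $M$ the last two conditions are automatic. For a subtorus $K$, the fixed set $M^K$ is again a $T$-manifold \cite[Cor.~3.10.2]{AP}, and its normal bundle has an invariant complex structure. Let $M_i$ be the union of the orbits of dimension $\leq i$, and put
\[
U_i=M\setminus M_{i-1},\qquad Q=M/T,\qquad Q_i=M_i/T.
\]
Each $U_i$ has a $T$-CW structure \cite{Illman}, in which its intersections with the $M_j$ and $M^K$ are necessarily subcomplexes. This justifies our uses of excision and Mayer-Vietoris sequences. If $b$ is the smallest dimension of an orbit, then $H^*_T(M)$ has Krull dimension $r-b$: the localization theorem gives $\leq$, and restriction to a $b$-dimensional orbit gives $\geq$.

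For $x\in M$, the component $N$ of $M^{T_x^0}$ through $x$ is a \emph{face submanifold}, and $F=N/T$ is a face of rank $\rk F=\dim Tx$. For $i,j\geq0$ we have the restriction map
\begin{equation}\label{eq:rho}
\rho^j_i:H^*(Q_j\setminus Q_{i-1},Q_{j-1}\setminus Q_{i-1})\to H^*(Q_j\setminus Q_i,Q_{j-1}\setminus Q_i).
\end{equation}
By excision, it is the direct sum of the maps $\rho_i^F$ of the introduction over the faces of rank $j$. Its target is zero if $i\geq j$.

We compute equivariant cohomology over any field by the singular Cartan model $C_T(X,Y)=C^*(X,Y)\otimes R$, see \cite[Section 2.2]{AFP2}. It is a differential graded (dg) $R$-module built from normalized singular cochains and functorial in the $T$-pair $(X,Y)$. Pullback from the orbit space is a chain map $C^*(X/T,Y/T)\to C_T(X,Y)$. If $H^*(X,Y)$ is finite-dimensional, then $H^*_T(X,Y)$ is finitely generated.

\section{General lemmata}

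Here the ground field is arbitrary. We call a finitely generated $R$-module \emph{$j$-pure} if it is zero or Cohen-Macaulay of dimension $r-j$. We use the following facts on finitely generated modules $A$, see \cite[Theorems 3.3.10 and 3.6.19]{BH} and \cite[Lemma 5.7]{GT}.
\begin{itemize}
\item $A$ is $j$-pure if and only if $\Ext^k_R(A,R)=0$ for $k\neq j$. The functor $\Ext^j_R(-,R)$ is a duality on $j$-pure modules; in particular, it is faithful.
\item A nonzero submodule of a $j$-pure module has dimension $r-j$.
\item The local cohomology group $H^{r-k}_\mfm(A)^d$ is dual to $\Ext^k_R(A,R)^{-2r-d}$. Hence $\depth A\geq r-m$ if and only if $\Ext^k_R(A,R)=0$ for all $k>m$.
\end{itemize}
A filtration $0=A_{-1}\subset A_0\subset\ldots\subset A_r=A$ is \emph{pure} if each $\gr_jA=A_j/A_{j-1}$ is $j$-pure.

\begin{lem}\label{lem:strict}
Let $A$ and $B$ be modules with pure filtrations.
\begin{enumerate}
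\item Every map from a module of dimension $<r-j$ to $B_j$ is zero.
\item Let $f:A\to B$ preserve the filtrations, and let $l\geq0$. Then $\dim\im f<r-l$ if and only if $\gr_jf=0$ for all $j\leq l$.
\end{enumerate}
\end{lem}
\begin{proof}
A nonzero submodule of $B_j$ has a nonzero subquotient contained in $\gr_kB$ for some $k\leq j$, and so has dimension at least $r-j$. This proves (1).

For (2) we may assume $l\leq r$. If $\dim\im f<r-l$, then $f(A_l)\subset B_l$ vanishes by (1). Conversely, suppose that $f(A_{j-1})=0$ and $\gr_jf=0$. Then $f$ induces a map $\gr_jA\to B_{j-1}$, which is zero by (1). By induction $f(A_l)=0$, so $\im f$ is a quotient of $A/A_l$ and has dimension $<r-l$.
\end{proof}

Fix a graded injective resolution $I^0\to\ldots\to I^r$ of $R$. For a dg $R$-module $C$, let $h(C)$ be the cohomology of the total complex $\Hom_R(C,I^\bullet)$. The contravariant functor $h$ turns short exact sequences into long exact ones. Filtering by the degree in $I^\bullet$ gives a natural spectral sequence
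\begin{equation}\label{eq:uct}
\Ext^k_R(H(C),R)\Longrightarrow h(C),
\end{equation}
so $h$ takes quasi-isomorphisms to isomorphisms. We write $h(X,Y)=h(C_T(X,Y))$; this is the equivariant homology of \cite{AFP1}.

\begin{lem}\label{lem:h}
If $H(C)$ is $j$-pure, then $h(C)\cong\Ext^j_R(H(C),R)[j]$ naturally. Let $0\to C'\to C\to C''\to0$ be an exact sequence of dg modules with $H(C')$ $j$-pure.
\begin{enumerate}
\item If $H(C'')$ is $j$-pure, the connecting map $h(C')\to h(C'')$ is, up to sign, obtained by applying $\Ext^j_R(-,R)$ to the connecting map $H(C'')\to H(C')$.
\item If $H(C'')$ is $(j+1)$-pure, then $0\to H(C')\to H(C)\to H(C'')\to0$ is exact, and $h(C')\to h(C'')$ is, up to sign, the associated connecting map of $\Ext$.
\end{enumerate}
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:uct}. For (1), replace $C''$ by the quasi-isomorphic mapping cone of $C'\to C$. Both connecting maps are then induced by one chain map, and naturality applies.

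In (2), the map $H(C'')\to H(C')$ vanishes for dimension reasons. Represent a class in $h(C')$ by a cocycle $\varphi_j+\varphi_{j+1}+\ldots$ with $\varphi_k:C'\to I^k$. Then $\varphi_j$ vanishes on $dC'$, and the induced map $H(C')\to I^j$ represents the corresponding element of $\Ext^j$. As $C'/dC'$ injects into $C/dC$, we can extend $\varphi_j$ to a map $\psi_j:C\to I^j$ vanishing on $dC$. Extend the other $\varphi_k$ arbitrarily. The coboundary of the resulting cochain is a cocycle on $C''$ that represents the image of our class. Its leading term takes values in $I^{j+1}$ and induces on $H(C)$, up to sign, the composition of $\psi_j$ with $I^j\to I^{j+1}$. This is the definition of the connecting map of $\Ext$.
\end{proof}

\section{The two filtrations}\label{sec:two}

This section contains the core of the argument. We isolate the two properties of the orbit filtration that it needs, so that it can be reused in Sections \ref{sec:integer} and \ref{sec:limits}.

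\begin{dfn}
Let $\emptyset=M_{-1}\subset M_0\subset\ldots\subset M_r=M$ be closed invariant subsets of a $T$-space, and $U_i=M\setminus M_{i-1}$. The filtration is \emph{bipure} over a given field if, for all $0\leq i,j\leq r$,
\begin{itemize}
\item[(A)] $H^*_T(M_j\cap U_i,M_{j-1}\cap U_i)$ is $j$-pure, and
\item[(B)] $H^*_T(U_i,U_{i+1})$ is $i$-pure.
\end{itemize}
\end{dfn}
We denote the equivariant analogue of \eqref{eq:rho} by
\[
\sigma^j_i:H^*_T(M_j\cap U_i,M_{j-1}\cap U_i)\to H^*_T(M_j\cap U_{i+1},M_{j-1}\cap U_{i+1}).
\]

\begin{lem}\label{lem:bipure}
The orbit filtration of a $T$-manifold is bipure over $\RR$. For each $j$ there is a polynomial subring $R_j\subset R$ on $r-j$ generators of degree two such that, for the pairs $(X,Y)=(M_j\cap U_i,M_{j-1}\cap U_i)$, the natural map
\begin{equation}\label{eq:LH}
C^*(X/T,Y/T)\otimes R_j\to C_T(X,Y)
\end{equation}
is a quasi-isomorphism. In particular, $\sigma^j_i=0$ if and only if $\rho^j_i=0$.
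\end{lem}
\begin{proof}
We first show by induction on $i$ that $M^K\cap U_i$ has finite-dimensional cohomology for every subtorus $K$. This is known for $i=0$. The complement of $M^K\cap U_{i+1}$ in $M^K\cap U_i$ is the finite disjoint union of the closed submanifolds $M^{K'}\cap U_i$ with $K'\supset K$ and $\dim K'=r-i$. Their normal bundles are orientable, so the Gysin sequence completes the step. Now $M_j\cap U_i$ is a finite union of sets $M^K\cap U_i$, whose intersections have the same form. Thus it has finite-dimensional cohomology as well.

Choose a $j$-dimensional subtorus $L$ that meets each isotropy group of dimension $r-j$ in a finite group, and let $R_j=H^*(B(T/L))$. For $x\in X\setminus Y$ the map $R_j\to H^*(BT_x)$ is an isomorphism. By induction over the skeleta of $(X,Y)$, the map \eqref{eq:LH} is a quasi-isomorphism. It follows that $H^*(X/T,Y/T)$ is finite-dimensional in each degree, and it vanishes in large degrees. So $H^*_T(X,Y)$ is free of finite rank over $R_j$, which gives (A).

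By the Thom isomorphism, $H^*_T(U_i,U_{i+1})$ is a direct sum of shifts of the equivariant cohomologies of the components of $M_i\cap U_i$. These are $i$-pure by (A) with $j=i$, which gives (B).
\end{proof}

The modules $D^i=h(U_i,U_{i+1})$ form a complex, whose differentials are the connecting maps of the triples $(U_i,U_{i+1},U_{i+2})$. The next lemma is a form of \cite[eq.~(1.6)]{AFP2} and of the main property of Cameron's Duflot complex \cite{Cameron}. We include the short proof.

\begin{lem}\label{lem:duflot}
For a bipure filtration, $H^i(D^\bullet)\cong\Ext^i_R(H^*_T(M),R)[i]$.
\end{lem}
\begin{proof}
Put $A_i=H^*_T(U_i)$ and $G_i=H^*_T(U_i,U_{i+1})$, and write $E^k$ for $\Ext^k_R(-,R)$. By (B) and descending induction, $A_i$ is finitely generated with $\dim A_i\leq r-i$. Hence $E^k(A_i)=0$ for $k<i$, and the connecting map $A_{i+1}\to G_i$ is zero. From the exact sequence $0\to G_i\to A_i\to A_{i+1}\to0$ we obtain the exact sequence
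\[
0\to E^i(A_i)\to E^i(G_i)\to E^{i+1}(A_{i+1})\to E^{i+1}(A_i)\to0
\]
and isomorphisms $E^k(A_{i+1})\cong E^k(A_i)$ for $k\geq i+2$. By Lemma \ref{lem:h}(2), the differential of $D^\bullet$ is up to sign the composition $E^i(G_i)\to E^{i+1}(A_{i+1})\to E^{i+1}(G_{i+1})$. So its kernel at position $i$ is $E^i(A_i)$. For $i>0$ the cohomology is therefore $E^i(A_{i-1})\cong E^i(A_0)$, and for $i=0$ it is $E^0(A_0)$.
\end{proof}

\begin{prop}\label{prop:core}
For a bipure filtration and integers $m,l\geq0$, the following conditions are equivalent:
\begin{enumerate}
\item $\dim\Ext^k_R(H^*_T(M),R)<r-l$ for all $k>m$.
\item $\sigma^j_i=0$ for all $i\geq m$ and $j\leq l$.
\end{enumerate}
In particular, $\depth H^*_T(M)\geq r-m$ if and only if $\sigma^j_i=0$ for all $i\geq m$ and all $j$.
\end{prop}
\begin{proof}
The maps $\iota_i:h(U_{i+1})\to h(U_i)$ form an exact couple with the $D^i$. Let $J_i=\im\iota_i$. For $k\geq1$, the derived couple gives exact sequences
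\[
J_k\to J_{k-1}\to H^k(D^\bullet)\to J_{k+1},
\]
and $J_i=0$ for $i\geq r$. By Lemma \ref{lem:duflot}, condition (1) is therefore equivalent to
\begin{equation}\label{eq:J}
\dim J_i<r-l\quad\text{for all }i\geq m.
\end{equation}
Indeed, \eqref{eq:J} implies (1) directly, and the converse follows by descending induction on $i$.

Now fix $i$. We claim that the sequences
\[
0\to h(M_{j-1}\cap U_i)\to h(M_j\cap U_i)\to h(M_j\cap U_i,M_{j-1}\cap U_i)\to0
\]
are exact. The right-hand term is $j$-pure by (A) and Lemma \ref{lem:h}. By induction on $j$, the left-hand term has a pure filtration that ends at step $j-1$. So the connecting map is zero by Lemma \ref{lem:strict}(1), which proves the claim.

Thus the $h(M_j\cap U_i)$ form a pure filtration of $h(U_i)$. The map $\iota_i$ preserves these filtrations, and $\gr_j\iota_i=\Ext^j_R(\sigma^j_i,R)$, which vanishes if and only if $\sigma^j_i$ does. By Lemma \ref{lem:strict}(2), condition \eqref{eq:J} is equivalent to (2). The last assertion is the case $l=r$.
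\end{proof}

\section{Cohen-Macaulay actions and their orbit spaces}

\subsection{The criterion}
Recall that a finitely generated module $A$ is an \emph{$s$-th syzygy} if there is an exact sequence $0\to A\to P^1\to\ldots\to P^s$ with finitely generated free modules $P^k$.

\begin{thm}\label{thm:main}
Let $M$ be a nonempty $T$-manifold with smallest orbit dimension $b$, and let $m,s\geq0$.
\begin{enumerate}
\item $\depth H^*_T(M)\geq r-m$ if and only if $\rho^j_i=0$ for all $i\geq m$ and all $j$.
\item The action is Cohen-Macaulay if and only if $\rho^j_i=0$ for all $i\geq b$ and all $j$.
\item $H^*_T(M)$ is an $s$-th syzygy if and only if $\rho^j_i=0$ whenever $0\leq i<j\leq i+s$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{lem:bipure} and Proposition \ref{prop:core}, and (2) is the case $m=b$. A module $A$ is an $s$-th syzygy if and only if $\depth A_\mfp\geq\min(s,\dim R_\mfp)$ for all primes $\mfp$ \cite[Section 16.E]{BV}. By the Auslander-Buchsbaum formula, this means that $\dim\Ext^k_R(A,R)\leq r-k-s$ for all $k\geq1$. For $A=H^*_T(M)$ this is condition (1) of Proposition \ref{prop:core} for all pairs $(m,l)$ with $l=m+s$, and (3) follows.
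\end{proof}

\begin{exs}\label{ex:first}
(1) A circle action with fixed points is equivariantly formal if and only if $H^*(Q,Q_0)\to H^*(Q\setminus Q_0)$ is zero. For a compact manifold $W$ with nonempty boundary, let $Y(W)=\partial(W\times D^2)$, with the circle rotating $D^2$. Then $(Q,Q_0)=(W,\partial W)$, so the action is equivariantly formal if and only if $H^*(W,\partial W)\to H^*(W)$ is zero.

(2) In contrast to open-face-acyclicity, a general criterion has to see how the faces lie in each other. Let $Q$ be a solid torus, and cut its boundary into two annuli along two parallel essential curves. In $Q\times T^2$, collapse the first circle factor over one annulus and the second over the other. This gives a closed orientable $T^2$-manifold $M$ of dimension five. If the curves are longitudes, then $M=S^4\times S^1$ and the depth is $2$. If they are meridians, then the generator of $H^1(Q)$ vanishes on both annuli, so $\rho^Q_1\neq0$ and the depth is $0$. The two actions have the same poset of faces, and corresponding pairs $(F,\partial F)$ are homeomorphic.
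\end{exs}

\subsection{A Hochster formula}
Let $F$ be a face. The singular chain complex of $(F,\partial F)$ is filtered by the chain complexes of the pairs $(F\setminus Q_{i-1},\partial F\setminus Q_{i-1})$. The first page of the resulting spectral sequence is a complex $B^\bullet(F)$, whose terms are the triad homology groups
\[
B^i(F)=H_*(F\setminus Q_{i-1};\,F\setminus Q_i,\,\partial F\setminus Q_{i-1}).
\]
Let $\beta^i_F(t)$ be the Poincar\'e polynomial of $H^i(B^\bullet(F))$ with respect to the homological degree $*$. For a locally standard action, $B^i(F)$ is up to a shift the sum of the $H_*(G)$ over the faces $G\subset F$ of rank $i$, as in the complex of \cite{Franz}. The following result is an analogue of Hochster's formula for Stanley-Reisner rings.

\begin{thm}\label{thm:hochster}
For every $T$-manifold $M$ and every $i$ we have, as Laurent series in $t^{-1}$,
\[
\sum_d\dim H^{r-i}_\mfm(H^*_T(M))^d\,t^d=\sum_F\frac{t^{\,i-\rk F}\,\beta^i_F(t)}{(t^2-1)^{r-\rk F}}.
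\]
\end{thm}
\begin{proof}
Let $C^j_i$ be the kernel of the surjection
\[
C_T(M_j\cap U_i,M_{j-1}\cap U_i)\to C_T(M_j\cap U_{i+1},M_{j-1}\cap U_{i+1}).
\]
By \eqref{eq:LH} and the five lemma, $H(C^j_i)$ is isomorphic, as an $R_j$-module, to the tensor product of $R_j$ with the dual of $B^i_j=\bigoplus_{\rk F=j}B^i(F)$. This is compatible with connecting maps. In particular, $H(C^j_i)$ is $j$-pure. For $R$-modules $A$ that are finitely generated over $R_j$, local duality over $R$ and over $R_j$ gives a natural isomorphism $\Ext^j_R(A,R)\cong\Hom_{R_j}(A,R_j)[-2j]$ of $R_j$-modules. By Lemma \ref{lem:h}(1), the modules $D^i_j=h(C^j_i)$ therefore form a complex
\[
D^\bullet_j\cong B^\bullet_j\otimes R_j[-j],
\]
up to signs, where homological degrees are counted negatively. Consequently $H^i(D^\bullet_j)$ is free of finite rank over $R_j$, and hence $j$-pure.

Let $D^i_{\leq j}=h(M_j\cap U_i,M_j\cap U_{i+1})$, so that $D^\bullet_{\leq r}=D^\bullet$. The module $C^j_i$ is also the kernel of the surjection
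\[
C_T(M_j\cap U_i,M_j\cap U_{i+1})\to C_T(M_{j-1}\cap U_i,M_{j-1}\cap U_{i+1}).
\]
By induction on $j$ and Lemma \ref{lem:strict}(1), the connecting maps $D^i_j\to D^i_{\leq j-1}$ vanish. So we have exact sequences of complexes
\[
0\to D^\bullet_{\leq j-1}\to D^\bullet_{\leq j}\to D^\bullet_j\to0.
\]
The same induction shows that the connecting maps $H^i(D^\bullet_j)\to H^{i+1}(D^\bullet_{\leq j-1})$ vanish. Together with Lemma \ref{lem:duflot}, this gives a pure filtration of $\Ext^i_R(H^*_T(M),R)$ with quotients $H^i(B^\bullet_j)\otimes R_j[-i-j]$. Its Hilbert series is thus
\[
\sum_F\frac{t^{-i-\rk F}\beta^i_F(t^{-1})}{(1-t^2)^{r-\rk F}},
\]
and local duality yields the claim.
\end{proof}

\begin{cor}\label{cor:invariance}
Let $M$ be a connected $T$-manifold and $M'$ a connected $T'$-manifold, both with effective actions. Suppose that a homeomorphism $M/T\to M'/T'$ induces a bijection between the faces. Then for each $k$, the $k$-th local cohomology modules of $H^*_T(M)$ and $H^*_{T'}(M')$ have the same Hilbert series. In particular, the depths and the Krull dimensions agree.
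\end{cor}
\begin{proof}
Let $F\neq Q$ be a face and $Tx\in F\setminus\partial F$. Let $K$ be the identity component of the kernel of a nonzero weight of $T_x^0$ on the tangent space at $x$. The component of $M^K$ through $x$ gives a face of rank $\rk F+1$ that contains $F$. Hence the corank $r-\rk F$ is the maximal length of an ascending chain of faces starting at $F$, and so the homeomorphism preserves coranks. The formula of Theorem \ref{thm:hochster} with $i=r-k$ depends only on $k$, the faces and their coranks.
\end{proof}

\section{The basic Atiyah-Bredon sequence}\label{sec:basic}

In this section $T$ acts smoothly and effectively on a connected orientable compact manifold $M$, and $c=\dim M-2r+b$. For $b=0$, the number $c/2$ is the complexity of the action. Let $F=N/T$ be a face of rank $j$, and put $N_i=N\cap M_i$ and $F_i=N_i/T$. The Atiyah-Bredon sequence $\cA(N)$ is, in degree $d$,
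\[
0\to H^d_T(N)\to H^d_T(N_b)\to H^{d+1}_T(N_{b+1},N_b)\to\ldots\to H^{d+j-b}_T(N,N_{j-1})\to0.
\]
We place its terms at the positions $b-1,b,\ldots,j$. The \emph{basic Atiyah-Bredon sequence} of $F$ in degree $d$ is
\begin{equation}\label{eq:basic}
0\to H^d(F)\to H^d(F_b)\to H^{d+1}(F_{b+1},F_b)\to\ldots\to H^{d+j-b}(F,\partial F)\to0.
\end{equation}
We first use Poincar\'e duality to show that only low degrees matter.

\begin{prop}\label{prop:half}
Let $e\geq-1$ be an integer with $c\leq2e+2$. The action is Cohen-Macaulay if and only if $\cA(N)$ is exact in all degrees $d\leq e$ for every face submanifold $N$.
\end{prop}
\begin{proof}
Let the action be Cohen-Macaulay. The faces of $N/T$ are faces of $Q$, so $\depth H^*_T(N)\geq r-b$ by Theorem \ref{thm:main}. Thus $N$ contains $b$-dimensional orbits and is Cohen-Macaulay, and $\cA(N)$ is exact by \cite[Theorem 6.2]{GT}.

For the converse it suffices, by the same theorem of \cite{GT}, to show that $\cA(M)$ is exact. We use induction on $r$. In the induction we allow actions with finite kernel, and we keep $b$ fixed, as a lower bound for the orbit dimensions. The case $r=b$ is trivial, so let $r>b$. Let $N$ be a face submanifold of rank $j<r$, and $K$ the identity component of the kernel of the action on $N$. Then $N$ is orientable, and its codimension is at least $2(r-j)$ because $K$ acts on the normal spaces with finite kernel. Passing from $T/K$ to $T$ tensors all our sequences for $N$ with $H^*(BK)$. So the induction hypothesis applies, and $\cA(N)$ is exact.

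Put $H=H^*_T(M)$, and let $E^i$ be the cohomology of $\cA(M)$ at position $i$, graded by $d$. By the localization theorem, the localization of $\cA(M)$ at a prime $\mfp\neq\mfm$ is that of the sequence of $M^K$ for some nontrivial subtorus $K$, and hence is exact. Thus the $E^i$ have finite length, so that they are also the local hypercohomology modules of $\cA(M)$. The term at a position $i\geq b$ is $i$-pure and contributes to the other hypercohomology spectral sequence only in total degree $r$. Therefore
\begin{equation}\label{eq:low}
E^i\cong H^{i-b+1}_\mfm(H)\qquad\text{for }b-1\leq i\leq r-2.
\end{equation}
On the other hand, Allday, Franz and Puppe proved that the cohomology of the complex $H^{*+i}_T(M_i,M_{i-1})$ is $\Ext^i_R(h(M),R)$, and that $h(M)\cong H[-\dim M]$, see \cite{AFP1} or \cite[Section 2.3]{Franz}. By local duality,
\begin{equation}\label{eq:high}
(E^i)^d\text{ is dual to }H^{r-i}_\mfm(H)^{c-d}\qquad\text{for }b<i\leq r.
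\end{equation}
Each $H^k_\mfm(H)$ with $0\leq k<r-b$ occurs in both \eqref{eq:low} and \eqref{eq:high}. Since the $E^i$ vanish in degrees $\leq e$, it vanishes in degrees $\leq e$ and in degrees $\geq c-e$. As $c-e\leq e+2$, it follows from \eqref{eq:low} and \eqref{eq:high} that every $E^i$ is concentrated in degree $e+1$. The only position not covered is $i=b=r-1$, and there $E^b=0$ by the long exact sequence of $(M,M_b)$.

Finally, consider the spectral sequence of the orbit filtration. It converges to $H$, and its first page is $\cA(M)$ without the leading term. Its higher differentials lower $d$ and vanish on the image of $H$, so they are zero. Hence $E^b=0$, and $E^{b-1}=\ker(H\to H^*_T(M_b))$ has a filtration with quotients $E^i[i-b]$ for $i>b$. These quotients live in degrees $>e+1$, whereas $E^{b-1}$ lives in degree $e+1$. So all $E^i$ vanish.
\end{proof}

\begin{thm}\label{thm:basic}
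Let $e\in\{-1,0,1\}$ and $\dim M\leq2r-b+2e+2$. The action is Cohen-Macaulay if and only if \eqref{eq:basic} is exact for all faces $F$ and all $d\leq e$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:half}, we have to show that the sequences \eqref{eq:basic} are all exact in degrees $\leq e$ if and only if the sequences $\cA(N)$ are. By \eqref{eq:LH},
\begin{equation}\label{eq:terms}
H^*_T(N_i,N_{i-1})\cong\bigoplus_{G\subset F,\ \rk G=i}H^*(G,\partial G)\otimes R_i.
\end{equation}
Either exactness assumption implies that $H^k(F,\partial F)=0$ for $k<\rk F-b$. Indeed, if this holds for the proper faces of $F$, then for $d<0$ all terms but the last vanish in both sequences, and hence so does the last.

Given this vanishing, \eqref{eq:terms} shows that the natural map from \eqref{eq:basic} to $\cA(N)$ is an isomorphism at the positions $i\geq b$ for $d\leq1$. The map $H^d(F)\to H^d_T(N)$ is an isomorphism for $d\leq1$ as well, because the fibres $BT_x$ of $N\times_TET\to F$ are connected and have $H^1=0$.
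\end{proof}

\begin{rem}
For $e=-1$ the condition reads $H^k(F,\partial F)=0$ for $k<\rk F-b$. An open-face-acyclic orbit space has $\dim F=\rk F-b$ for all $F$ \cite[Proposition 10.4]{GT}, so by Poincar\'e duality we recover \cite[Theorem 10.24]{GT}. For $b=e=0$ we obtain a criterion for all actions of complexity one. With real coefficients it extends that of \cite{AM}, without general position, isolated fixed points or connected isotropy groups.
\end{rem}

\begin{ex}
The dimension bound is sharp. Let $W$ be the complement of an open ball in $S^{e+2}\times S^{e+2}$. The circle action on $Y(W)$ from Examples \ref{ex:first} has $c=2e+3$. As $H^k(W,\partial W)=0$ for $k\leq e+1$, the sequences \eqref{eq:basic} are exact for $d\leq e$. But $H^{e+2}(W,\partial W)\to H^{e+2}(W)$ is nonzero, so the action is not Cohen-Macaulay. Nor can we allow $e\geq2$: the suspension of the Hopf action on $S^3$ is equivariantly formal, but \eqref{eq:basic} is not exact for $d=2$ \cite[Remark 10.12]{GT}.
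\end{ex}

\section{Integer coefficients}\label{sec:integer}

In this section all manifolds are compact and all actions smooth. We fix a prime $p$ and use coefficients in $\FF_p$ unless others are indicated. Let $G\cong(\ZZ/p)^r$ be the $p$-torsion subgroup of $T$. The \emph{$p$-filtration} of a $T$-manifold $M$ consists of the sets $M_{p,i}$ of points whose $G$-orbit has at most $p^i$ elements, cf.~\cite[Section 6]{AFP3}. Throughout this section, $\sigma^j_i$ and $\rho^j_i$ refer to this filtration and its image in the orbit space.

\begin{lem}\label{lem:pbipure}
The $p$-filtration is bipure over $\FF_p$. Moreover, $\sigma^r_i$ can be identified with $\rho^r_i$.
\end{lem}
\begin{proof}
We follow the proof of Lemma \ref{lem:bipure}, with subgroups of $G$ in place of subtori. The normal bundles of their fixed sets are orientable over $\FF_p$, so finite-dimensionality, and the deduction of (B) from (A), carry over.

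For (A), excision reduces us to pairs $(X,Y)$ such that a subgroup $A\subset G$ of rank $r-j$ acts trivially on $X$ and $G/A$ acts freely on $X\setminus Y$. After choosing a complement to $A$ we have a natural isomorphism
\begin{equation}\label{eq:pLH}
H^*_G(X,Y)\cong H^*(X/G,Y/G)\otimes H^*(BA).
\end{equation}
This module is free of finite rank over a polynomial subring of $R$ on $r-j$ generators, hence $j$-pure. By the Leray-Hirsch theorem for the bundle $X\times_GET\to X\times_TET$ with fibre $T/G$, it is a direct sum of $2^r$ shifted copies of $H^*_T(X,Y)$. This gives (A).

Outside $M_{p,r-1}$ the isotropy groups are finite of order prime to $p$. So for $j=r$, equivariant cohomology agrees with the cohomology of the orbit spaces.
\end{proof}

As a first consequence we obtain the criterion for $p$-tori. For locally standard actions of $2$-tori, a criterion in the style of \cite{Franz} is due to Chaves \cite{Chaves}.

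\begin{thm}\label{thm:ptori}
Let $G=(\ZZ/p)^r$ act on a nonempty compact manifold $M$. Let $Q_i\subset M/G$ be the set of orbits with at most $p^i$ elements, and $b$ the smallest $i$ with $Q_i\neq\emptyset$. Then the assertions of Theorem \ref{thm:main} hold for the $R$-module $H^*_G(M;\FF_p)$.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:core} to the $p$-filtration of $T\times_GM$, whose $T$-equivariant cohomology is $H^*_G(M)$. By \eqref{eq:pLH}, $\sigma^j_i$ vanishes if and only if $\rho^j_i$ does. The rest is as in the proof of Theorem \ref{thm:main}.
\end{proof}

We return to tori. A closed subgroup $K\subset T$ is \emph{$p$-toral} if $K/K^0$ is a $p$-group. We say that a $T$-manifold $M$ \emph{satisfies $(V_p)$} if, for every $p$-toral subgroup $K$, the top maps $\rho^{\dim T/K}_i$, $i\geq0$, of the $T/K$-action on $M^K$ vanish. The space $M^K/T$ and its $p$-filtration are defined by conditions on the groups $T_x$. So $(V_p)$ is a property of the orbit space labelled by the isotropy groups.

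\begin{thm}\label{thm:integer}
Let $M$ be a compact $T$-manifold. Then $H^*_T(M;\ZZ)$ is free over $H^*(BT;\ZZ)$ if and only if $H^*(M^T;\ZZ)$ is torsion-free and $M$ satisfies $(V_p)$ for every prime $p$.
\end{thm}
\begin{proof}
Let $\beta_p$ and $\beta_0$ denote the sums of the Betti numbers over $\FF_p$ and $\RR$. We use two standard facts. First, $\beta_p(N^K)\leq\beta_p(N)$ for a compact $T$-manifold $N$ and $p$-toral $K$. This is Smith theory, since $N^K$ is the fixed set of a finite $p$-subgroup of $K$. Second, $H^*_T(N)$ is free if and only if $\beta_p(N^G)=\beta_p(N)$. Indeed, its rank is $\beta_p(N^G)$ by the localization theorem, and the rank equals $\beta_p(N)$ exactly if the Serre spectral sequence degenerates.

We claim that $(V_p)$ is equivalent to $\beta_p(M^T)=\beta_p(M)$. Assume this equality, and let $K$ be $p$-toral. Let $K'/K$ be the $p$-torsion subgroup of $T/K$. Then
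\[
\beta_p(M^T)\leq\beta_p(M^{K'})\leq\beta_p(M^K)\leq\beta_p(M),
\]
so $H^*_{T/K}(M^K)$ is free. Proposition \ref{prop:core} with $m=0$ and Lemma \ref{lem:pbipure} give $(V_p)$.

We prove the converse by induction on $\dim M$, for all tori at once. If $K$ is $p$-toral, then $(V_p)$ is inherited by the $T/K$-action on $M^K$. So we may assume that $M$ is connected and, after dividing by the largest $p$-toral subgroup that acts trivially, that $G$ acts effectively. If $T$ is trivial there is nothing to show. Otherwise, for each nontrivial $A\subset G$, the induction hypothesis gives $\beta_p(M^A)=\beta_p(M^T)$. In particular $\beta_p(M^A)=\beta_p(M^G)$, so $H^*_T(M^A)$ is free, and all maps $\sigma^j_i$ of the $T$-manifold $M^A$ vanish. For $j<r$, the map $\sigma^j_i$ of $M$ is the direct sum of those of the $M^A$ with $A$ of rank $r-j$, and hence is zero. For $j=r$ it is zero by $(V_p)$ with $K$ trivial. By Proposition \ref{prop:core}, $H^*_T(M)$ is free. Therefore $\beta_p(M)=\beta_p(M^G)=\beta_p(M^T)$, and the claim is proved.

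If $H^*_T(M;\ZZ)$ is free, then iterated Gysin sequences show that $H^*(M;\ZZ)$ is its quotient by the polynomial generators, and hence torsion-free. If $H^*(M;\ZZ)$ is torsion-free, then the integral Serre spectral sequence degenerates if and only if the real one does, that is, if and only if $\beta_0(M^T)=\beta_0(M)$. As $\beta_0(M^T)\leq\beta_0(M)\leq\beta_p(M)$, we see that $H^*_T(M;\ZZ)$ is free if and only if $\beta_0(M^T)=\beta_p(M)$ for all $p$. Since $\beta_0(M^T)\leq\beta_p(M^T)\leq\beta_p(M)$, the theorem now follows from the claim.
\end{proof}

\begin{rem}
Freeness over $\FF_p$ alone is not determined by the labelled orbit space. Let $W$ be the Hopf disk bundle over $S^2$, and consider the principal circle bundles $P=S^3\times D^2$ and $P'=W\times S^1$ over $W$. Let $T^2$ act on $Y(P)$ and $Y(P')$, the first factor through the $p$-th power of the principal action and the second as in Examples \ref{ex:first}. The labelled orbit spaces agree, and both $G$-fixed sets are $S^3\times S^1$. But $\beta_p(Y(P))=4$ and $\beta_p(Y(P'))=8$, so only the first equivariant cohomology is free.
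\end{rem}

\section{Continuous actions and other groups}\label{sec:limits}

We finish by examining the remaining hypotheses. Smoothness can be dropped.

\begin{thm}\label{thm:continuous}
With \v Cech cohomology, Theorem \ref{thm:main} holds for every continuous torus action on a nonempty compact topological manifold $M$.
\end{thm}
\begin{proof}
The action has finitely many isotropy groups, and $Q$ has finite dimension. For each subtorus $K$, the set $M^K$ has finite-dimensional cohomology and its components are real cohomology manifolds. For these facts see \cite[Chapters V, VI and VIII]{Borel} and \cite[Cor.~3.10.2]{AP}. For an invariant subset $X\subset M$, let $C_T(X)$ now be the direct limit of the singular Cartan models of its invariant open neighborhoods. By tautness it computes equivariant \v Cech cohomology. Restriction maps are still surjective, and we define the relative models as their kernels. Lemma \ref{lem:duflot} and Proposition \ref{prop:core} then hold with the same proofs. Excision and Mayer-Vietoris sequences for closed subsets are available, so only two steps in the proof of Lemma \ref{lem:bipure} need a new argument.

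The first is the isomorphism $H^*(X/T,Y/T)\otimes R_j\cong H^*_T(X,Y)$. It follows from the Leray spectral sequence of $X\times_TET\to X/T$, because $R_j$ maps isomorphically to the stalk $H^*(BT_x)$ at each point outside the closed set $Y/T$.

The second is the Thom isomorphism for a component $Z$ of $M^{K'}\cap U_i$ in $N=M^K\cap U_i$, where $K\subset K'$. Both are cohomology manifolds. So the local cohomology sheaves of $N$ along $Z$ vanish except in one degree $k$, where they form a locally constant sheaf $\mathcal O$ of rank one. We have to show that $\mathcal O$ is constant. Restricting $K'$-equivariant classes to points of $Z$ defines a map from $\mathcal O$ to the constant sheaf $H^k(BK')$. As $V$ runs through the small $K'$-invariant neighborhoods of $z\in Z$ in $N$, the direct limit of the $H^*_{K'}(V,V\setminus Z)$ is the free module $\mathcal O_z\otimes H^*(BK')[k]$, and that of the $H^*_{K'}(V)$ is $H^*(BK')$. The direct limit of the $H^*_{K'}(V\setminus Z)$ is a torsion module by the localization theorem. Hence our map is injective on stalks. A locally constant subsheaf of a constant sheaf on a connected space is constant, which completes the proof.
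\end{proof}

On the other hand, $M$ has to be nonsingular in some sense, and the group has to be abelian.

\begin{exs}
(1) Consider the suspensions of the free circle actions on $S^3$ and on $S^2\times S^1$. In both cases the orbit space is $S^3$ and $Q_0$ consists of two points. The Betti numbers add up to $2$ and $4$, respectively, so only the first action is equivariantly formal.

(2) Let $\Sigma\to\Sigma'$ be a double covering of a four-holed sphere by a four-holed torus, with deck transformation $\tau$. The group $\Gamma=\mathrm{SO}(3)\times S^1$ acts on
\[
M=(S^2\times Y(\Sigma))/(-1,\tau)\qquad\text{and}\qquad M'=S^2\times Y(\Sigma').
\]
Both orbit spaces are $\Sigma'$. In both cases the isotropy type is $\mathrm{SO}(2)\times S^1$ over the boundary and $\mathrm{SO}(2)$ elsewhere. By Examples \ref{ex:first}, the module $H^*_{S^1}(Y(\Sigma'))$ is free, whereas $H^*_{S^1}(Y(\Sigma))$ has torsion. With $H^*_{\mathrm{SO}(3)}(S^2)=\RR[v]$, it follows that $H^*_\Gamma(M')=\RR[v]\otimes H^*_{S^1}(Y(\Sigma'))$ is free over $H^*(B\Gamma)$. The module $H^*_\Gamma(M)$ consists of the invariants in $\RR[v]\otimes H^*_{S^1}(Y(\Sigma))$ of an involution that sends $v$ to $-v$. If $\alpha\neq0$ is a torsion class and an eigenvector of $\tau$, then $\alpha$ or $v\alpha$ is invariant. Thus $H^*_\Gamma(M)$ has both torsion and positive rank, and is not Cohen-Macaulay.
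\end{exs}

\end{document}
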